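\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sn}{\mathsf n}
\newcommand{\sd}{\mathsf d}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Sharp logarithmic constants on two-dimensional tori]{Sharp logarithmic constants in the $L^4$ Strichartz estimate on two-dimensional tori}
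\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an $\ell^2$-normalized sequence supported in $[-N,N]^2$, and let $\sH(f)$ be the entropy of $|f|^2$. For every $\alpha>0$, the wave with coefficients $f$ and dispersion $n_1^2+\alpha n_2^2$ has fourth moment at most $6\sH(f)+o(\log N)$ on $[0,2\pi]\times\T^2$, and no smaller constant than $6$ works for all $\alpha$. For each rational $\alpha$ we obtain an asymptotic formula for the largest fourth moment, which is $(12+o(1))\log N$ on the square torus. If $\alpha$ has irrationality exponent $\mu$, the constant $12$ improves to $12(1-1/\mu)$, and for each $\mu\ge4$ this is attained by some $\alpha$. Earlier work gave the order $\log N$ of the upper bound. The proof combines Gaussian localization with a positive kernel built from the modular lambda function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
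\tableofcontents

\section{Introduction}

\subsection{Main results}

Give $\T=\R/2\pi\Z$ its Haar probability measure, and let $S_N=[-N,N]^2\cap\Z^2$. For $\alpha>0$ and finitely supported $f:\Z^2\to\mathbb C$ with $\|f\|_{\ell^2}=1$, put
\[
 E_\alpha f(t,x)=\sum_nf(n)e^{i(n\cdot x+t(n_1^2+\alpha n_2^2))},\qquad
 \sH(f)=\sum_n|f(n)|^2\log\frac1{|f(n)|^2}.
\]
Let $\sC_\alpha(N)$ be the maximum of $\|E_\alpha f\|_{L^4([0,2\pi]\times\T^2)}^4$ over such $f$ supported in $S_N$.

A rational $\alpha$ is the product of a squarefree integer $D$ and a rational square. In this case set
\[
 \fc(\alpha)=\prod_{\ell\mid D,\ \ell\text{ prime}}\frac{2\sqrt\ell}{\ell+1}\le1 .
\]
For irrational $\alpha$ set $\fc(\alpha)=1$. Its irrationality exponent $\mu(\alpha)\in[2,\infty]$ is the supremum of the $\mu$ for which $|\alpha-a/b|<b^{-\mu}$ has infinitely many rational solutions.

\begin{theorem}\label{thm:main}
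Fix $\alpha>0$. As $N\to\infty$, uniformly over $f$ supported in $S_N$ with $\|f\|_{\ell^2}=1$,
\begin{equation}\label{eq:main}
 \|E_\alpha f\|_{L^4([0,2\pi]\times\T^2)}^4\le6\,\fc(\alpha)\,\sH(f)+o(\log N).
\end{equation}
If $\alpha$ is irrational, then also
\begin{equation}\label{eq:main-irr}
 \|E_\alpha f\|_{L^4([0,2\pi]\times\T^2)}^4\le12\Bigl(1-\frac1{\mu(\alpha)}\Bigr)\log N+o(\log N).
\end{equation}
\end{theorem}

Since $\sH(f)\le2\log(2N+1)$, the theorem gives the upper bounds in the next statement.

\begin{corollary}\label{cor:main}
\textup{(a)} For every rational $\alpha>0$,
\[
 \sC_\alpha(N)=(12\,\fc(\alpha)+o(1))\log N .
\]

\textup{(b)} For every irrational $\alpha>0$,
\[
 12\Bigl(1-\frac2{\mu(\sqrt\alpha)}\Bigr)\le\limsup_{N\to\infty}\frac{\sC_\alpha(N)}{\log N}\le12\Bigl(1-\frac1{\mu(\alpha)}\Bigr).
\]
For each $\mu\in[4,\infty]$, the two sides agree for some $\alpha$ with $\mu(\alpha)=\mu$.

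\textup{(c)} For a dense $G_\delta$ set of irrational $\alpha$, the ratio $\sC_\alpha(N)/\log N$ has lower limit $0$ and upper limit $12$.
\end{corollary}

Thus the square torus has the largest leading constant, and for almost every $\alpha$ the constant is at most half as large. By (c), a logarithmic lower bound fails on some irrational tori. The examples proving the corollary also show that the coefficient in \eqref{eq:main} is optimal whenever $\alpha$ is rational or $\mu(\sqrt\alpha)>2$.

Two questions remain open here. We do not decide whether $\sC_\alpha(N)=o(\log N)$ for almost every $\alpha$. We also do not replace the error in \eqref{eq:main} by one depending only on $\sH(f)$, so \eqref{eq:main} adds nothing to the known bounds when $\sH(f)=o(\log N)$.

\subsection{Background and related developments}

Bourgain \cite{B} showed that $\log N\lesssim\sC_1(N)\lesssim_\eps N^\eps$, and Bourgain and Demeter \cite{BD} extended the upper bound to all $\alpha$. Herr and Kwak \cite{HK} proved $\sC_1(N)\asymp\log N$. Liang, Shen, and Wang \cite{LSW} and Xia \cite{X} treated the other positive integral forms. Xia \cite[Remark 1.3]{X} suggests that the best constants reflect the arithmetic of the form, which Corollary~\ref{cor:main}(a) confirms for diagonal forms. Kishimoto \cite{K} showed that $\sC_\alpha(N)$ is unbounded for almost every $\alpha$.

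Our starting point is the theorem of Wang and Xiong \cite{WX}, which bounds the fourth moment by $C(1+\sH(f)\log\#\operatorname{supp}f)$ for every $\alpha$. The endpoint decoupling theorems of Lai and Xu \cite{LX} and of Oliveira and Ramos \cite{OR} improve this to $C(1+\sH(f))$. For $\alpha=1$ they give $2\pi+4\pi\sH(f)$, with $4\pi$ where \eqref{eq:main} has $6$. The bounds for $\sC_\alpha(N)$ valid for all $\alpha$ are therefore
\[
 \underset{\text{\cite{BD}}}{C_\eps N^\eps}\ \longrightarrow\
 \underset{\text{\cite{WX}}}{C(\log N)^2}\ \longrightarrow\
 \underset{\text{\cite{LX,OR}}}{C\log N}\ \longrightarrow\
 \underset{\text{Theorem \ref{thm:main}}}{(12+o(1))\log N}.
\]

\subsection{Overview of the proof}

Let $\Lambda=\Z\times\sqrt\alpha\,\Z$, where $\alpha$ is irrational or a squarefree integer $D$. Let $\cP_N$ be the set of probability weights on the points of $\Lambda$ in the closed ball $B(0,N)$, and write $\sH(p)=\sum p\log(1/p)$. A \emph{parallelogram} is a triple $P=(a,u,v)\in\Lambda^3$ with $u,v\ne0$. Fix $\eta>0$, put $K(s)=(1-|s|/\eta)_+$, and define
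\[
 p[P]=\bigl(p(a)p(a+u)p(a+v)p(a+u+v)\bigr)^{1/2},\qquad
 \cE(p)=\sum_Pp[P]K(u\cdot v).
\]

\begin{proposition}\label{prop:energy}
For fixed $\alpha$ and $\eta$, uniformly over $p\in\cP_N$,
\[
 \cE(p)\le\tfrac3\pi\fc(\alpha)\sH(p)+o(\log N).
\]
For irrational $\alpha$, also $\cE(p)\le\frac6\pi(1-1/\mu(\alpha))\log N+o(\log N)$.
\end{proposition}

We first reduce to parallelograms in which each side direction determines the other. We then maximize the energy minus a penalty for entropy and spread. If the proposition fails, the rescaled maximizers converge to a measure that is a product in many orthogonal frames, and this measure must be Gaussian. Near a Gaussian, localization by a factor $\delta$ loses at most $(\frac6\pi\fc(\alpha)+o(1))\log(1/\delta)$ of the energy. The penalty falls by more, which is a contradiction. The constant comes from a kernel $k(u,v)=-k(v,u)$ whose rows are positive definite and have sum zero over $\Z$.

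The positive time weight, matched directions, and localization with coefficient one follow \cite{WX}. The maximization of energy minus entropy, and the sum of squares used in Section~\ref{sec:angular}, appear in \cite{LX,OR}. The perturbation used in those papers is the infinitesimal step of Eldan's stochastic localization \cite{El,EM}. Our kernel gives a linear programming bound in the spirit of Cohn and Elkies \cite{CE}. We construct it by Viazovska's contour method \cite{V}, using $\log\lambda$ as in \cite{CKMRV,FGH}.

\section{Proof of the main theorem}

Constants may depend on $\alpha$ and $\eta$. We write $|p|$ for the mass of a weight and $\fc=\fc(\alpha)$, and we set $0/0=0$. The \emph{energy} of a family of parallelograms is its part of the sum $\cE(p)$.

\subsection{Reduction of Theorem~\ref{thm:main} to Proposition~\ref{prop:energy}}

The probability density $W(t)=\sin^2(\eta t)/(\pi\eta t^2)$ satisfies $\int W(t)e^{2its}dt=K(s)$. In particular, $v\mapsto K(u\cdot v)$ is positive definite for each $u$.

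\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p(n_1,\sqrt\alpha n_2)=|f(n)|^2$. Expanding the fourth power gives, for every $t_0$,
\[
 \int_\R\int_{\T^2}W(t-t_0)|E_\alpha f|^4\,dx\,dt\le\cE(p)+2 .
\]
Given $\eps>0$, choose $\eta$ with $\int_{-\eps}^\eps W\ge1-\eps$. Integrating over $-\eps\le t_0\le2\pi+\eps$ gives
\[
 (1-\eps)\|E_\alpha f\|_{L^4([0,2\pi]\times\T^2)}^4\le(2\pi+2\eps)(\cE(p)+2).
\]
If $\alpha=D(b/a)^2$, dilation by $a$ moves $p$ into $\Z\times\sqrt D\Z$ and replaces $\eta$ by $a^2\eta$. Apply Proposition~\ref{prop:energy} with $CN$ in place of $N$. Since $\sH(p)\lesssim\log N$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The localization operator and key estimates}

We use the following result \cite[Theorem 1.3]{OR}. Let $(g_a)$ be functions of $L^4$ norm one, indexed by a finite $1$-separated subset of $\R^2$. Suppose that $\int g_a\overline{g_{a+u}}\,\overline{g_{a+v}}g_b\ne0$ implies $b=a+u+v$ and $|u\cdot v|\le C_*\max(|u|,|v|)$. Then $\|\sum\sqrt{p(a)}g_a\|_4^4\le1+C(C_*)\sH(p)$ for every probability weight $p$.

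Apply this, after a dilation, to our exponentials with the measure $W(t)\,dx\,dt$. Together with H\"older's inequality, it gives for $p\in\cP_N$ and $h\ge0$
\begin{equation}\label{eq:crude}
 \cE(p)\lesssim1+\sH(p)\lesssim\log N,\qquad
 \sum_Ph(a)p[P]K(u\cdot v)\lesssim\Bigl(\sum ph^2\Bigr)^{1/2}\log N.
\end{equation}
In particular, the parallelograms with a vertex in a set $U$ have energy $O(p(U)^{1/2}\log N)$.

Cauchy--Schwarz gives $\sum_ap[(a,u,v)]\le\sum_ap(a)p(a+u)$. Hence a family of parallelograms with at most $J$ values of $v$ for each $u$, or of $u$ for each $v$, satisfies
\begin{equation}\label{eq:mult}
 \sum p[P]\le J .
\end{equation}

The next two lemmas are proved in Section~\ref{sec:angular}.

\begin{lemma}\label{lem:arc}
Let $0<\eps<1/10$ and $p\in\cP_N$. The parallelograms for which $v$ makes an angle at most $\eps$ with a given line have energy at most $C\log N/\log(1/\eps)+O_\eps(\log\log N)$.
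\end{lemma}

\begin{lemma}\label{lem:scale}
Given $\beta\ge0$ and $0<\eps,\kappa<1$, there is $\Gamma$ such that the following holds for large $N$. Suppose $p$ maximizes $\cE-\beta\sH$ on $\cP_N$, and the maximum is at least $\eps\log N$. Then there is a ball $B$, centered in $\Lambda$ and of radius $1\le R\le2N$, such that the parallelograms in $B$ with $|u|,|v|\ge R/\Gamma$ have energy at least $\cE(p)-C\kappa\log N$.
\end{lemma}

The \emph{height} of an unoriented lattice direction is the length of its primitive vector. The \emph{defect} of two directions is the absolute cosine of their angle. A \emph{matching} $\cM$ is a symmetric set of ordered pairs of distinct directions in which each direction has at most one partner. Let $\cE_\cM(p)$ be the sum of $p[P]$ over the parallelograms whose side directions form a pair in $\cM$. We consider two cases.
\begin{itemize}
\item[(R)] $\alpha=D$, $R=N$, $r=1$, and $\cM$ consists of all orthogonal pairs.
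\item[(I)] $\alpha$ is irrational, $1\le R\le2N$, and $r\ge1$. Every pair in $\cM$ has defect at most $\Gamma R^{-2}$, with $\Gamma$ fixed, and contains a direction of height at least $r$. Here we put $D=1$.
\end{itemize}
On $\cP_R$ we have $\cE_\cM\le2\cE$ term by term, taking $\eta=8\Gamma$ in case (I). Thus \eqref{eq:crude} and Lemma~\ref{lem:arc} apply to $\cE_\cM$.

\begin{proposition}\label{prop:matched}
Let $\beta_1\ge0$, $\beta_2>0$, and $2\beta_1+\beta_2>6\fc/\pi$. In cases \textup{(R)} and \textup{(I)}, uniformly in $\cM,R,r$ and $p\in\cP_R$,
\[
 \cE_\cM(p)\le\beta_1\sH(p)+\beta_2\log(1+R/r)+o(\log N).
\]
\end{proposition}

The proof needs three lemmas from Section~\ref{sec:local}. For $m$ dividing a power of $D$, let $p^\xi$ be the restriction of $p$ to the class $\xi\in\Lambda/m\Lambda$.

\begin{lemma}\label{lem:residue}
In case \textup{(R)}, every $p\in\cP_N$ satisfies
\[
 \cE_\cM(p)\le\sum_\xi\frac{\cE_\cM(p^\xi)}{|p^\xi|}+2\Bigl(\sum_\xi|p^\xi|^{1/2}\Bigr)^2 .
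\]
If $m>1$, the terms of $\cE_\cM(p)$ in which the direction of $v$ has a given image in $\mathbb P^1(\Z/m)$ sum to $O(1+\log N/\log m)$.
\end{lemma}

Put $\Z_D=\prod_{\ell\mid D}\Z_\ell$ and $\Q_D=\prod_{\ell\mid D}\Q_\ell$; both are trivial when $D=1$. A \emph{scaled sequence} is a sequence of data (R) or (I) with $N\to\infty$, together with weights $p$ on $\Lambda\cap B(0,R)$ of mass at most one, centers $c\in B(0,R)$, and scales $\log N\lesssim\sigma\le R$. We require the images of $p$ under
\[
 a=(n_1,\sqrt\alpha n_2)\longmapsto\bigl((a-c)/\sigma,\ n\bigr)\in\R^2\times\Z_D^2
\]
to have bounded fourth moments in the real variable and to converge weakly to a measure $p_\infty$.

For a scaled sequence we always use the rescaled real coordinates. Let $g$ be the centered Gaussian density of covariance $\delta^2\mathrm{Id}$, and let $g_z(a)=g(z-a)$. Define the localized energy and the loss by
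\[
 \mathscr L_\delta(p)=\int_{\R^2}\frac{\cE_\cM(pg_z)}{|pg_z|}\,dz,\qquad
 \cD_\delta(p)=\frac{\cE_\cM(p)}{|p|}-\mathscr L_\delta(p).
\]
Call a measure \emph{Gaussian} if it is a positive multiple of the product of a nondegenerate isotropic Gaussian on $\R^2$ and Haar measure on a coset of some $m\Z_D^2$. Call it \emph{degenerate} if its real marginal is supported on at most one point.

\begin{lemma}\label{lem:rigid}
Consider a scaled sequence of probability weights with $\cE_\cM(p)\gtrsim\log N$. Suppose that $\sum_\xi\mathscr L_{1/2}(p^\xi)\le\cE_\cM(p)$ for every power $m$ of $D$, and that no $\ell$-adic marginal of $p_\infty$ with $\ell\mid D$ is a point mass. Then, for some power $m$ of $D$, each $p_\infty^\xi$ is Gaussian or degenerate.
\end{lemma}

\begin{lemma}\label{lem:loss}
For a scaled sequence,
\[
 \limsup_{\delta\to0}\limsup_{N\to\infty}\frac{\cD_\delta(p)}{\log(1/\delta)}\le
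 \begin{cases}\frac6\pi\fc\,|p_\infty|&\text{if $p_\infty$ is Gaussian},\\0&\text{if $p_\infty$ is degenerate}.\end{cases}
\]
\end{lemma}

\subsection{Proof of Propositions~\ref{prop:matched} and~\ref{prop:energy}}

\begin{proof}[Proof of Proposition~\ref{prop:matched}]
Put
\[
 \sigma(p)^4=\min_c\sum_ap(a)|a-c|^4,\qquad
 \Psi(p)=\beta_1\sH(p)+\beta_2\log(1+\sigma(p)/r).
\]
We have $\sigma(p)\le R$. If the proposition fails, then along a sequence $N\to\infty$ the maximum of $\cE_\cM-\Psi$ on $\cP_R$ is at least $\eps\log N$, for some fixed $\eps>0$. Let $p$ be a maximizer, with center $c$ and $\sigma=\sigma(p)$. Every random element $p'$ of $\cP_R$ satisfies
\begin{equation}\label{eq:max}
 \cE_\cM(p)-\E\,\cE_\cM(p')\ge\Psi(p)-\E\,\Psi(p').
\end{equation}

The mass outside $B(c,A\sigma)$ is at most $A^{-4}$. So \eqref{eq:crude} and \eqref{eq:mult} give $\cE_\cM(p)\lesssim A^{-2}\log N+A\sigma/r$. A large fixed $A$ yields $\sigma/r\gtrsim\log N$. After passing to a subsequence, we have a scaled sequence.

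Suppose an $\ell$-adic marginal of $p_\infty$ is a point mass, and take $m=\ell^j$. Choose $\xi$ with probability $|p^\xi|$. Obtain $p'$ by normalizing $p^\xi$, translating one of its points to the origin, and dilating by $1/m$. Lemma~\ref{lem:residue} bounds the left side of \eqref{eq:max} by $2+o(1)$. Since $\E\,\sigma(p')\le\sigma/m$, concavity shows that the right side is at least $\beta_2\log m-o(1)$. This is impossible for large $j$.

Now let $m$ be a power of $D$, and let $p'=p^\xi g_z/|p^\xi g_z|$, where $(\xi,z)$ has density $|p^\xi g_z|$. This is the conditional law of a $p$-random point, given its residue and a copy of its position with Gaussian noise. Using $z$ as a center shows that $\E\,\sigma(p')^4\le8\delta^4\sigma^4$, so $\E\,\sigma(p')\le2\delta\sigma$. For $\delta=1/2$ the right side of \eqref{eq:max} is therefore nonnegative, and Lemma~\ref{lem:rigid} applies. Fix the resulting $m$, and let $w\in[0,1]$ be the total mass of the Gaussian parts $p_\infty^\xi$.

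Let $N\to\infty$ and then $\delta\to0$. By Lemmas~\ref{lem:residue} and~\ref{lem:loss}, the left side of \eqref{eq:max} is at most
\[
 2m^2+\sum_\xi\cD_\delta(p^\xi)\le\bigl(\tfrac6\pi\fc w+o(1)\bigr)\log(1/\delta).
\]
The difference $\sH(p)-\E\,\sH(p')$ is at least the mutual information between the position and $z$, conditional on $\xi$. Mutual information is weakly lower semicontinuous. For a planar Gaussian of covariance $s^2\mathrm{Id}$ it equals $\log(1+s^2/\delta^2)$. Hence the right side of \eqref{eq:max} is at least $(2\beta_1w+\beta_2)\log(1/\delta)-O(1)$.

We conclude that $2\beta_1w+\beta_2\le\frac6\pi\fc w$. This linear inequality fails at $w=0$ and at $w=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Suppose first that $\alpha=D$. If $u\cdot v=k\ne0$, then $u$ is at most $|k|$ times a primitive vector. Put $V(u,l)=\sum_{a\cdot u=l}\sqrt{p(a)p(a+u)}$. Summing over such $u$ and using \eqref{eq:mult},
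\[
 \sum_{u\cdot v=k}p[P]=\sum_{u,l}V(u,l)V(u,l+k)\le\sum_{u,l}V(u,l)^2\le1+2|k|.
\]
Thus $\cE=\cE_\cM+O(1)$. Apply case (R) with $\beta_1=3\fc/\pi$ and arbitrarily small $\beta_2$.

Let $\alpha$ be irrational, and let $p$ maximize $\cE-\beta\sH$, where $\beta=3/\pi$ for the first bound and $\beta=0$ for the second. We may assume that the maximum is at least $\eps\log N$. Consider the parallelograms with $|u\cdot v|<\eta$ supplied by Lemma~\ref{lem:scale}, and let constants depend on $\Gamma$. Their defects are $O(R^{-2})$.

Distinct directions of heights $h,h'$ make an angle at least $\sqrt\alpha/(hh')$. Hence each $u$ allows $O(1)$ directions of $v$, and conversely. By \eqref{eq:mult}, discarding the directions of height greater than $R/\Gamma'$ costs $O(\Gamma')$. For a large fixed $\Gamma'$, the same separation shows that the remaining pairs form a matching $\cM$. We also discard the pair of coordinate axes, which costs at most $2$ by Cauchy--Schwarz.

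Fix $\mu'>\mu(\alpha)$. The primitive integer vectors $n,n'$ of a remaining pair satisfy
\[
 (hh')^{1-\mu'}\lesssim|n_1n_1'+\alpha n_2n_2'|\lesssim hh'R^{-2}.
\]
So case (I) holds with $r\asymp R^{1/\mu'}$. If $\mu(\alpha)=\infty$, take $r=1$.

Put $q=p(B)$ and $p'=p\1_B/q$. Then $q\sH(p')\le\sH(p)$ and
\[
 \cE(p)\le q^2\cE_\cM(p')+C\kappa\log N+O(1),
\]
where $C$ is the constant of Lemma~\ref{lem:scale}. Apply Proposition~\ref{prop:matched} to a translate of $p'$, with $(\beta_1,\beta_2)=(3/\pi,\kappa)$ for the first bound and $(0,6/\pi+\kappa)$ for the second. Finally let $\kappa\to0$ and $\mu'\to\mu(\alpha)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

In case (R), let $u_0$ be primitive with integer coordinates $(n_1,n_2)$, and put $d=\gcd(n_1,D)$. The primitive orthogonal vector $v_0$ has coordinates $\pm(-Dn_2,n_1)/d$. Thus
\begin{equation}\label{eq:partner}
 \frac{|u_0|}{|v_0|}=\frac d{\sqrt D},\qquad
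 [\Lambda:\Z u_0+\Z v_0]=\frac{n_1^2+Dn_2^2}d\ \text{ is prime to }D.
\end{equation}
If the direction is uniform in $\mathbb P^1(\Z/D)$, the events $\ell\mid d$ are independent with probabilities $1/(\ell+1)$. In that case
\begin{equation}\label{eq:mean}
 \E\,d/\sqrt D=\fc .
\end{equation}

(a) The lattice $\Z\times\sqrt\alpha\Z$ contains a dilate of $\Z\times\sqrt D\Z$. Averaging over time translations gives $\sC_\alpha(CN)\ge2\pi\cE_\cM(p)$ for $p\in\cP_N$. Take $p(a)$ proportional to $e^{-2|a|^2/L^2}$ on $B(0,N)$, with $L=N/\log N$. Use Riemann sums over the center and the two sides. Uniformly for $|u_0|\le L/\log N$, the pair of directions of $(u_0,v_0)$ contributes
\[
 (1+o(1))\,\frac{\pi L^2}{4\sqrt D}\cdot\frac{\pi L^2}{|u_0||v_0|}\cdot\Bigl(\frac{\pi L^2}{2\sqrt D}\Bigr)^{-2}=(1+o(1))\frac d{|u_0|^2}.
\]
Primitive vectors have density $6/(\pi^2\sqrt D)$ and equidistribute in $\mathbb P^1(\Z/D)$. Summing over $u_0$ up to sign and using \eqref{eq:mean} gives $\cE_\cM(p)\ge(\frac6\pi\fc+o(1))\log N$.

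(b) Let $1<\nu<\mu(\sqrt\alpha)/2$. There are infinitely many $a/b$ with $\alpha b^2-a^2=o(b^{2-2\nu})$. Use the frequencies $(ak_1,bk_2)$ with $k\in S_L$ and $L=\lfloor b^{\nu-1}\rfloor$, so that $N\asymp b^\nu$. Their dispersion is $a^2|k|^2+(\alpha b^2-a^2)k_2^2$, and the last term is uniformly $o(1)$. Expanding its exponential in a power series gives $\sC_\alpha(N)\ge(1-o(1))\sC_1(L)$. The lower bound now follows from (a).

For $\mu=\infty$, take $\sqrt\alpha$ to be a Liouville number. For $4\le\mu<\infty$, take $\sqrt\alpha=\sum2^{-n_k}$, where $n_1=1$ and $n_{k+1}=\lceil2\mu n_k\rceil$. Then $\mu(\sqrt\alpha)\ge2\mu$. The squared partial sums have reduced denominators $q_k=4^{n_k}\asymp q_{k-1}^{2\mu}$ and lie at distance $\asymp q_k^{-\mu}$ from $\alpha$. Given any other fraction with large denominator $s$, take the least $k$ with $q_k^{\mu-1}\ge Cs$. Then $q_k\lesssim s^{2\mu/(\mu-1)}\le s^{\mu-1}$, and the fraction is at distance at least $1/(2sq_k)\gtrsim s^{-\mu}$ from $\alpha$. Hence $\mu(\alpha)=\mu$.

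(c) For each $D$ and $k$, consider the set of $\alpha$ such that $|\sC_\alpha(N)/\log N-12\fc(D)|<1/k$ for some $N>k$. It is open by continuity, and it is dense by (a). Intersect these sets with the irrationals. Since $\fc(1)=1$ and $\inf_D\fc(D)=0$, the claim follows from Baire's theorem and (b).\qed

\section{Angular and aspect-ratio estimates}\label{sec:angular}

\subsection{Directions in a short arc}

\begin{proof}[Proof of Lemma~\ref{lem:arc}]
Let $X$ have law $p$, and let $p_s$ be its conditional law given $sX+B_s$, where $B$ is an independent planar Brownian motion. Let $\bar a$ be the mean of $p_s$. The stochastic localization equation \cite{El,EM} is
\[
 dp_s(a)=p_s(a)(a-\bar a)\cdot d\widetilde B_s
\]
for a Brownian motion $\widetilde B$. Comparing $\bar a$ with $X+B_s/s$ gives
\begin{equation}\label{eq:moments}
 \E\sum_ap_s(a)|a-\bar a|^{2j}\lesssim s^{-j}\qquad(j=1,2).
\end{equation}

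\emph{Step 1. Reduction to pairs.} For a parallelogram, let $c$ be its center minus $\bar a$, and put $\varrho^2=(|u|^2+|v|^2)/4$. By It\^o's formula, $p_s[P]$ has drift $(|c|^2-\varrho^2)p_s[P]$. With $e$ a unit normal to $v$, set
\[
 \Pi_v=((a-\bar a)\cdot e)((a+u-\bar a)\cdot e)=(c\cdot e)^2-\tfrac14(u\cdot e)^2,
\]
and define $\Pi_u$ symmetrically.

Take the given line as a coordinate axis. Let $0\le w\le1$ be a Lipschitz function of direction that is invariant under quarter turns, equals one within angle $\eps$ of the axes, and vanishes beyond angle $2\eps$. When $K(u\cdot v)>0$, the defect of $u,v$ is $O(1/\varrho)$. Therefore, for some $A=A(\eps)$,
\[
 \bigl|w(v)(|c|^2-\varrho^2)-w(v)\Pi_v-w(u)\Pi_u\bigr|\le A(|c|^2+\varrho^2)/\varrho,
\]
and hence
\[
 (w(v)+A/\varrho)(|c|^2-\varrho^2)\ge w(v)\Pi_v+w(u)\Pi_u-2A\varrho .
\]

For fixed $v$, the sum of $p_s[P]K(u\cdot v)\Pi_v$ over $a$ and $u$ is nonnegative once $u=0$ is included, by positive definiteness. Also, $\varrho$ is at most the largest distance from a vertex to $\bar a$. By \eqref{eq:crude} and \eqref{eq:moments}, the function $F(s)=\E\sum_P(w(v)+A/\varrho)p_s[P]K(u\cdot v)$ satisfies
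\[
 F'(s)\ge-2Z(s)-O_\eps(s^{-1/2}\log N),\qquad
 Z(s)=\E\sum_{a\ne b}p_s(a)p_s(b)w(a-b)\dist(\bar a,ab)^2,
\]
where $ab$ is the line through $a$ and $b$.

A lattice distribution of variance $V$ has entropy $O(\log(2+V))$. At $s_1=(\log N)^{-2}$, the bounds \eqref{eq:crude} and \eqref{eq:moments} thus give $F(s_1)=O_\eps(\log\log N)$. Hence $F(0)\le2\int_0^{s_1}Z+O_\eps(\log\log N)$. Since $Z\lesssim N^2$, it suffices to show that $\int_{\eps^2s_0}^{s_0}Z\lesssim1$ for every $s_0>0$.

\emph{Step 2. One range of scales.} By symmetry, consider the pairs nearly parallel to the first axis. Let $c$ now be their midpoint minus $\bar a$, and put $G(a,b)=e^{-s_0(a_2-b_2)^2}$. The sum $\sum_{a,b}p_s(a)p_s(b)G$ lies in $[0,1]$. Since $G$ is positive definite, its drift is
\[
 \sum p_s(a)p_s(b)G\,(a-\bar a)\cdot(b-\bar a)\ge\sum p_s(a)p_s(b)G\,c_2^2-s_0^{-1}.
\]
Thus $\int_0^{s_0}\E\sum p_s(a)p_s(b)Gc_2^2\,ds\le2$. For the pairs under consideration,
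\[
 \dist(\bar a,ab)^2\lesssim c_2^2+\eps^2|c|^2\lesssim Gc_2^2+\eps^2s_0|a-b|^2|c|^2+\eps^2|c|^2 .
\]
By \eqref{eq:moments}, the last two terms contribute $O(\eps^2s_0s^{-2}+\eps^2s^{-1})$. Its integral over $[\eps^2s_0,s_0]$ is bounded.
\end{proof}

\subsection{Reduction to one length scale}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
\emph{Step 1. Thin parallelograms.} Fix a large integer $A$, and call a parallelogram thin if one side is at least $A$ times the other. Consider those with $A|u|\le|v|$ and $2^j\le|v|<2^{j+1}$. Tile the plane by squares $\tau$ of side $2^j/A$, and let $\tau^*$ be the $2^{j+1}/A$-neighborhood of $\tau$.

If $a\in\tau$ and $a+v\in\tau'$, then the direction of $u$ lies in an arc of length $O(1/A)$ determined by $\tau,\tau'$. Apply Cauchy--Schwarz for the kernel $K(u\cdot(a'-a))$, then Cauchy--Schwarz in $u$, and then Lemma~\ref{lem:arc}. For large $N$, the contribution of $\tau,\tau'$ is
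\[
 \lesssim p(\tau^*)p(\tau'^*)\log N/\log A .
\]
Points of $\tau^*$ and $\tau'^*$ are at distance $\asymp2^j$, so each pair of points is counted for boundedly many $(j,\tau,\tau')$. The thin parallelograms therefore have energy $O(\log N/\log A)$.

\emph{Step 2. Concentration in a ball.} Let $R_0\ge1$ be least such that a ball $B(a_0,R_0)$ centered in the support has mass at least $\kappa$. For some $R=(5A)^jR_0$ with $0\le j<A$, the annulus $R<|a-a_0|\le5AR$ has mass at most $1/A$. Put $B=B(a_0,R)$ and $q=p(B)\ge\kappa$.

A parallelogram with vertices both in and outside $B$ has a vertex in this annulus or a side longer than $2AR$. The first kind has energy $O(A^{-1/2}\log N)$. For the second kind we may assume $a\in B$ and $|v|>2AR$. Apply Cauchy--Schwarz for the kernel $K(v\cdot(a'-a))$, and then in $v$. In one factor both $a$ and $a'$ lie in $B$, so its terms are thin or have $a=a'$. The other factor is at most $\cE(p)+1$. This gives the bound $O(\log N/\sqrt{\log A})$. Choose $A$ so that the two kinds together have energy at most $\kappa^2\eps\log N$.

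Let $\mathsf M$ be the maximum of $\cE-\beta\sH$. Apply maximality to the normalized restrictions of $p$ to $B$ and to its complement. Concavity of entropy gives
\[
 \mathsf M\le(q^2+(1-q)^2)\mathsf M+\kappa^2\eps\log N .
\]
Hence $1-q\le\kappa$, and the parallelograms not contained in $B$ have energy $O(\kappa\log N)$.

\emph{Step 3. Small parallelograms.} If $R_0>1$, every set of diameter less than $R_0$ has mass less than $\kappa$. A covering of bounded overlap and \eqref{eq:crude} show that the parallelograms of diameter at most $R_0/10$ have energy $O(\kappa\log N)$. If $R_0=1$, their energy is $O(1)$ by \eqref{eq:mult}. Every other parallelogram is thin or has both sides at least $R_0/(20A)$. This proves the lemma, after replacing $R$ by $\min(R,2N)$.
\end{proof}

\section{Positive kernels}

\subsection{A kernel from the modular lambda function}

\begin{lemma}\label{lem:magic}
There is a smooth real function $k$ on $\R^2\setminus\{0\}$, homogeneous of degree $-2$ and even in each variable, such that
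\[
 k(u,v)=-k(v,u),\qquad k(0,v)=v^{-2}.
\]
If we set $k(0,0)=\pi^2/3$, then for each $v\in\Z$ the sequence $(k(u,v))_{u\in\Z}$ is positive definite and has sum zero.
\end{lemma}

\begin{proof}
The modular function $\lambda(\tau)=16e^{\pi i\tau}+O(e^{2\pi i\tau})$ omits $0$ and $1$ on the upper half-plane and maps the imaginary axis into $(0,1)$. It satisfies $\lambda(-1/\tau)=1-\lambda(\tau)$ and $\lambda(\tau\pm1)=\lambda(\tau)/(\lambda(\tau)-1)$. Let $\cL=-\log\lambda$ and $\cL_S=-\log(1-\lambda)$, both real on the imaginary axis. Then
\begin{equation}\label{eq:modular}
 \cL(-1/\tau)=\cL_S(\tau),\qquad \cL(\tau\pm1)=\cL(\tau)-\cL_S(\tau)\mp\pi i .
\end{equation}
Integrating along the imaginary axis and the unit circle, define
\[
 \mathcal I(G)=2\int_0^i\cL G\,d\tau+2\int_i^{i\infty}\cL_SG\,d\tau-\sum_\pm\int_{\pm1}^i\cL(\tau\mp1)G\,d\tau .
\]
Each weight decays exponentially at its cusp. For $G_{u,v}=(u+v\tau)^{-2}$, the function $\mathcal I(G_{u,v})$ is therefore smooth and homogeneous on $\R^2\setminus\{0\}$. By \eqref{eq:modular}, $\cL(-1/\tau\mp1)=-\cL(\tau\pm1)$. The substitution $\tau\mapsto-1/\tau$ now gives $\mathcal I(G_{u,v})=-\mathcal I(G_{-v,u})$.

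Next use $2\cL_S(\tau)=2\cL(\tau)-\cL(\tau+1)-\cL(\tau-1)$ and move the contours to vertical lines. For $\xi>0$ this yields
\[
 \mathcal I(e^{2\pi i\xi\tau})=i\phi(\xi),\qquad
 \phi(\xi)=4\sin^2(\pi\xi)\int_0^\infty\cL(it)e^{-2\pi\xi t}\,dt\ge0 .
\]
The definition of $\mathcal I$ shows that $\phi$ is bounded and rapidly decreasing. For $v>0$ we have $G_{u,v}=-4\pi^2\int_0^\infty\xi e^{2\pi i\xi(u+v\tau)}d\xi$, so
\[
 \operatorname{Re}\bigl(i\mathcal I(G_{u,v})\bigr)=2\pi^2\int_\R|\xi|\phi(v|\xi|)e^{2\pi i\xi u}\,d\xi .
\]
Let $k$ be the positive multiple of $\operatorname{Re}(i\mathcal I(G_{u,v}))$ with $k(0,1)=1$. It has the stated symmetries. For an integer $v\ne0$, the Fourier transform of $k(\cdot,v)$ is nonnegative and vanishes on $\Z$. Poisson summation gives the claim for this row. The row $v=0$ equals $-u^{-2}$ for $u\ne0$, and its Fourier series is $\sum_{u\ne0}(1-\cos2\pi u\xi)/u^2$. This is nonnegative and vanishes at $\xi=0$.
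\end{proof}

\subsection{Nearly uniform weights on a grid}

Let the indices $i,i',j,j'$ run over $\{\frac12,\frac32,\dots,M-\frac12\}$.

\begin{lemma}\label{lem:grid}
For each integer $M\ge2$ there is a function $\mathsf k(i,j,j')\ge0$ satisfying, with an absolute constant $C$,
\begin{equation}\label{eq:grid-cost}
 M^{-4}\sum\mathsf k\le C,\qquad M^{-4}\sum\mathsf k\,|j-j'|\le\frac3{\pi^2}\log M+C,
\end{equation}
and having the following property. For every probability $\rho(i,j)$ sufficiently close to uniform, depending on $M$, there is a decomposition
\begin{equation}\label{eq:grid}
 \frac{\1_{i=i'}\1_{j=j'}}{\rho(i,j)}-1=F_1+F_2,\qquad F_1\le\mathsf k(i,j,j'),\quad F_2\le\mathsf k(j,i,i').
\end{equation}
Here $F_1$ is a positive semidefinite matrix in $(i,i')$ for each $(j,j')$, and $F_2$ is positive semidefinite in $(j,j')$ for each $(i,i')$.
\end{lemma}

\begin{proof}
\emph{Step 1. The uniform case.} Put $n=2M$, and periodize $k$ over $n\Z^2$, summing in the first variable first. Since the rows of $k$ have sum zero, the result at $z\in\Z^2$ is
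\[
 k_n(z)=k(z)-\frac{\pi^2}{3n^2}+\sum_{w\in\Z^2\setminus\{0\}}\bigl(k(z+nw)-k(nw)\bigr).
\]
The series converges absolutely, is antisymmetric in the coordinates of $z$, and is $O(n^{-2})$ for $|z|_\infty\le M$. Hence
\[
 k_n(u,v)+k_n(v,u)=\tfrac{2\pi^2}3\bigl(\1_{u\equiv v\equiv0}-n^{-2}\bigr).
\]
The rows of $k_n$ are even and positive definite on $\Z/n$, with sum zero. Define
\[
 F=(1-M^{-2})\frac{3M^2}{2\pi^2}\sum_{\pm,\pm}k_n(i\pm i',j\pm j')
 +\frac{(M\1_{i=i'}-1)(M\1_{j=j'}+1)}{2M^2},
\]
and obtain $F'$ by exchanging $(i,i')$ with $(j,j')$. Then $F+F'=M^2\1_{i=i'}\1_{j=j'}-1$. For each $(j,j')$, the symmetric matrix $F$ annihilates constants. Its last term makes it strictly positive on vectors with sum zero.

Set $\mathsf k=1+\max_{i'}|F|$. For $v=j-j'$ we have $|k_n(i-i',v)|\le k_n(0,v)$. This equals $v^{-2}+O(M^{-2})$ if $v\ne0$, and is $O(1)$ if $v=0$. It produces the logarithmic term in \eqref{eq:grid-cost}, and otherwise $O(1)$.

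For the reflected terms, use $|k_n(u,v)|\lesssim(1+\|u\|+\|v\|)^{-2}$, where $\|\cdot\|$ is the distance to $n\Z$. We have $\|i+i'\|\ge\min(i,M-i)$ and $\|j\pm j'\|\ge|j-j'|$. The terms containing $i+i'$ contribute $O(1)$, by summing in $i$ first. The remaining term contributes $O(M^{-1}\sum_{j,j'}\|j+j'\|^{-1})=O(1)$. This proves \eqref{eq:grid-cost}.

\emph{Step 2. Perturbation.} Constants may now depend on $M$. Write $\rho=\rho_1(i)\rho_2(j)(1+b(i,j))$, where $\rho_1,\rho_2$ are the marginals. Take expectations with independent $i,i'\sim\rho_1$ and $j,j'\sim\rho_2$. Then $b$ has mean zero in each variable. Put $\|b\|^2=\E b^2$.

Let $\Pi$ be the product of $1+b/3$ over $(i,j),(i',j),(i,j'),(i',j')$, and let $U$ be $\Pi$ times the left side of \eqref{eq:grid}. Division by $\Pi$ preserves both positivity properties, so it suffices to decompose $U$. The factor $1/3$ cancels the linear term in
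\begin{equation}\label{eq:conditional}
 \E[U\mid i,j]=\frac{(1+b/3)^4}{1+b}-(1+b/3)+O(\|b\|^3)=\frac{b(i,j)^2}3+O(\|b\|^3).
\end{equation}

Let $A_1$ center a function in both $i$ and $i'$, and let $A_2$ do so in both $j$ and $j'$. Then $U=G_1+G_2+V$, where $V=(1-A_1)(1-A_2)U$ and
\[
 G_1=A_1U-\tfrac12A_1A_2(U-F+F'),\qquad G_2=A_2U-\tfrac12A_1A_2(U+F-F').
\]
As $\rho$ tends to the uniform weight, $G_1\to F$ and $G_2\to F'$. The function $V$ is determined linearly by \eqref{eq:conditional} and has the form
\[
 V=c_0+h(i;j,j')+h(i';j,j')+h'(j)+h'(j').
\]
Here $h$ is centered in $i$, $h'$ is centered in $j$, both are $O(\|b\|^2)$, and $c_0=\E U\ge\|b\|^2/4$.

Put $\Pi F_1=G_1+h(i;j,j')+h(i';j,j')+c_0/2$ and $\Pi F_2=G_2+h'(j)+h'(j')+c_0/2$. The matrix $G_1$ annihilates $\rho_1$. On a vector $s\rho_1+\zeta$ with $\sum\zeta=0$, the quadratic form of $\Pi F_1$ is therefore at least
\[
 c|\zeta|^2-C\|b\|^2|s||\zeta|+\|b\|^2s^2/8
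\]
for some $c>0$. This is nonnegative for small $b$, and the same argument applies to $F_2$. The upper bounds in \eqref{eq:grid} follow from $F_1\to F$ and $F_2\to F'$.
\end{proof}

\section{Localization estimates}\label{sec:local}

\subsection{Cuts along matched directions}

Fix $\theta\in\cM$. Choose positively oriented unit vectors $e_1,e_2$ along its directions, with the argument of $e_1$ in $[0,\pi)$. Write $a=xe_1+ye_2$, and place the mass
\[
 \bigl(p(x,y)p(x',y)p(x,y')p(x',y')\bigr)^{1/2}
\]
at $(x,x',y,y')$. Let $\sn$ be the part with $x\ne x'$ and $y\ne y'$. Its total mass is the contribution of $\theta$ to $\cE_\cM(p)$. Let $\sd$ be the part with $x=x'$ and $y\ne y'$, and let $\sd'$ be the part with $x\ne x'$ and $y=y'$.

The measures $\sd,\sd'$ are sums over ordered pairs $a\ne b$ with weights $p(a)p(b)$. As $\theta$ varies over the matching, each pair occurs in at most one $\sd$ and at most one $\sd'$.

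The kernel $\sn+\sd$ is positive semidefinite in $(x,x')$ for each $(y,y')$. Likewise $\sn+\sd'$ is positive semidefinite in $(y,y')$. For $Q=I\times J$, abbreviate $\sn(I^2\times J^2)$ to $\sn(Q)$, and do the same for $\sd,\sd'$. Cut $I$ into sets $I_i$ and put $Q_i=I_i\times J$. For a reference measure $\rho$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:cut}
 \frac{\sn(Q)}{\rho(Q)}\le\frac{\bigl(\sum_i(\sn+\sd)(Q_i)^{1/2}\bigr)^2}{\rho(Q)}
 \le\sum_i\frac{\sn(Q_i)}{\rho(Q_i)}+\sum_i\frac{\sd(Q_i)}{\rho(Q_i)} .
\end{equation}
We call the last sum the \emph{cost} of the cut. Cuts of $J$ satisfy the same inequality with $\sd'$.

\begin{proof}[Proof of Lemma~\ref{lem:residue}]
By \eqref{eq:partner}, $(u_0,v_0)$ is a basis of $\Z_D^2$. Take $\rho=p$, and cut by the first coordinate modulo $m$ in this basis, and then by the second. The final cells are the classes $\xi$.

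In each cost, a pair $a\in\xi$, $b\in\xi'$ has coefficient zero or $1/p(Q)$, where $Q\supset\xi\cup\xi'$. This is at most $(|p^\xi||p^{\xi'}|)^{-1/2}$. Summation proves the first claim.

If the direction of $v_0$ is fixed modulo $m$, both partitions are independent of $\theta$. Each cut then has total cost at most $\sum_Qp(Q)=1$. Translate each class into $m\Lambda$, divide by $m$, and repeat. After $O(1+\log N/\log m)$ steps every support is a single point.
\end{proof}

From now on we work with a scaled sequence and put $\rho(z)=|pg_z|$. For each $\theta$, identify $(x,y)$ with $xe_1+ye_1^\perp$. This turns the matched parallelograms into rectangles and moves their vertices by $O(R^{-2}\cdot R/\sigma)$. Convolve $\sn,\sd,\sd'$ with the Gaussian of covariance $\delta^2\mathrm{Id}$ on $\R^4$, keeping the same notation. The positivity properties persist. We claim that
\begin{equation}\label{eq:diagonal}
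 \mathscr L_\delta(p)=\sum_\theta\iint\frac{\sn(x,x,y,y)}{\rho(x,y)}\,dx\,dy+o(1)\qquad(N\to\infty).
\end{equation}
Indeed, a parallelogram with center $a$ enters $\mathscr L_\delta(p)$ with the coefficient
\[
 e^{-(|u|^2+|v|^2)/4\delta^2}\omega(a),\qquad \omega(a)=\int\frac{g(z-a)^2}{\rho(z)}\,dz .
\]
The sum in \eqref{eq:diagonal} has the same coefficient at the displaced center. Write $\rho=gZ$. Then $|\nabla\log Z|\lesssim_\delta R/\sigma$ and
\[
 \omega(a)=e^{|a|^2/\delta^2}\int\frac{g(z)}{Z(z+2a)}\,dz .
\]
So the displacement multiplies $\omega$ by $1+O_\delta(\sigma^{-2})$. Since $\mathscr L_\delta(p)\lesssim\log N\lesssim\sigma$, this proves \eqref{eq:diagonal}.

\subsection{The limit of the maximizers}

We use the Darmois--Skitovich theorem \cite{KLR}: if $X,Y$ are independent real random variables, and two linear forms in $X,Y$ with all coefficients nonzero are independent, then $X,Y$ are Gaussian, possibly degenerate. Related $\ell$-adic results are due to Feldman \cite{F}. We prove the $\ell$-adic statement that we need.

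\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
\emph{Step 1. Independence in many frames.} Attach to each parallelogram its frame $((e_1,e_1^\perp),(u_0,v_0))$ in the compact space $O(2)\times GL_2(\Z_D)$, and its coordinates $x,x',y,y'\in\R\times\Z_D$. Give it mass $p[P]/\cE_\cM(p)$. These probability measures are tight by \eqref{eq:crude}. Disintegrate a subsequential limit over the frame as $\int\nu_\theta\,d\varpi(\theta)$.

By Lemmas~\ref{lem:arc} and~\ref{lem:residue}, the real direction and each $\ell$-adic direction have no atoms under $\varpi$. The measures $\sd,\sd'$ have total mass at most two, so they vanish after normalization. Testing against countable dense families of functions shows that almost every $\nu_\theta$ is positive semidefinite in both pairs of variables.

Fix $m$. Reduce $\nu_\theta$ modulo $m$ and smooth its real variables with $\delta=1/2$. This gives a continuous probability density $n$ on $(\R\times\Z/m)^4$. Put $e(x,y)=n(x,x,y,y)$, and obtain the density $\rho_\infty$ from $p_\infty$ in the same way. The hypothesis, \eqref{eq:diagonal} for each $p^\xi$, and Fatou's lemma give $\int(\int e/\rho_\infty)\,d\varpi\le1$.

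On the other hand, the two positivity properties give
\[
 n(x,x',y,y')\le\bigl(e(x,y)e(x',y)e(x,y')e(x',y')\bigr)^{1/4}.
\]
If $T$ is the operator with kernel $e^{1/4}$, it follows that
\[
 1\le\tr\bigl((TT^*)^2\bigr)\le(\tr TT^*)^2=\Bigl(\int e^{1/2}\Bigr)^2\le\int\frac e{\rho_\infty}.
\]
Equality must hold for almost every $\theta$. Then $T$ has rank one and $\rho_\infty=e^{1/2}$, so $\rho_\infty$ is a product. The Gaussian has a nonvanishing Fourier transform, and $m$ is arbitrary. Hence the two coordinates in almost every frame are independent under $p_\infty$.

\emph{Step 2. Two frames.} Put $\mathbb A=\R\times\Q_D$, and identify the plane over $\mathbb A$ with $\mathbb A[\sqrt{-D}]$. Up to multiplying its vectors by units of $\mathbb A$, an orthogonal frame is $(w,\sqrt{-D}\,w)$. Since the directions have no atoms, we can choose two frames from Step 1 whose directions are close, but distinct in every component. They differ by a factor $1+\eps\sqrt{-D}$ with $\eps\in\mathbb A^\times$ and $|\eps|_\ell<1$. Thus the coordinates $X,Y$ in one frame are independent, and so are $X-D\eps Y$ and $Y+\eps X$.

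Their characteristic functions $\varphi,\psi$ on $\mathbb A$ satisfy
\[
 \varphi(s+\eps t)\psi(t-D\eps s)=\varphi(s)\psi(-D\eps s)\varphi(\eps t)\psi(t).
\]
Take $t=D\eps s$ and put $\kappa=1+D\eps^2$. Then
\[
 |\varphi(\kappa s)|=|\varphi(s)|\,|\varphi(D\eps^2s)|\,|\psi(D\eps s)|^2\le|\varphi(s)|.
\]
Along a sequence of $j\to\infty$ we have $\kappa^j\to1$ in $\Z_D$. For $s\in\Q_D$ the last inequality is therefore an equality. If $\varphi(s)\ne0$, this forces $|\varphi(D\eps^2s)|=|\psi(D\eps s)|=1$.

The sets $\{|\varphi|=1\}$ and $\{|\psi|=1\}$ in $\Q_D$ are closed subgroups, hence $\Z_D$-modules. If the $\ell$-components of such $s$ were unbounded, both sets would contain $\Q_\ell$. The $\ell$-adic marginal would then be a point mass. So $\varphi|_{\Q_D}$ has bounded support.

The real component of $\kappa$ exceeds one. Passing to the limit in $|\varphi(s)|\le|\varphi(\kappa^{-j}s)|$ gives $|\varphi(s_\R,s_D)|\le|\varphi(0,s_D)|$. The same reasoning applies to $\psi$, by taking $s=-\eps t$. Consequently $p_\infty$ is invariant under some $m\Z_D^2$.

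A class modulo $m$ is a product set in both frames. Conditional on it, the real coordinates are therefore independent in both frames. They are Gaussian by the Darmois--Skitovich theorem, and independence in the second frame forces equal variances.
\end{proof}

\subsection{The sharp localization loss}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
\emph{Step 1. A general bound for the costs.} To \emph{resolve} a cell $Q=I\times J$ means to cut $I$, and then $J$, into points. The integral form of \eqref{eq:cut} gives
\begin{equation}\label{eq:resolve}
 \frac{\sn(Q)}{\rho(Q)}\le\int_Q\frac{\sn(x,x,y,y)}\rho
 +\int_I\frac{\int_{J^2}\sd(x,x,y,y')\,dy\,dy'}{\int_J\rho\,dy}\,dx+\int_Q\frac{\sd'(x,x,y,y)}\rho .
\end{equation}
Suppose that, for each $\theta$, we cut the plane finitely many times and then resolve all cells. By \eqref{eq:diagonal}, $\cD_\delta(p)$ is at most the total cost plus $o(1)$.

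Put $G_a(Q)=\int_Qg(z-a)\,dz$. In a cut into disjoint cells contained in a set $U$, a displaced pair $a,b$ has coefficient
\begin{equation}\label{eq:dominate}
 \sum_Q\frac{G_a(Q)G_b(Q)}{\rho(Q)}\le\sqrt{\omega_U(a)\omega_U(b)},\qquad
 \omega_U(a)=\int_U\frac{g(z-a)^2}{\rho(z)}\,dz\le\omega(a).
\end{equation}
The same bound holds for each of the two costs in \eqref{eq:resolve}.

Tile the plane by squares $\tau$ of side $\delta$. Since $\int g(z-a)^2/g(z-b)\,dz=e^{|a-b|^2/\delta^2}$, Jensen's inequality gives $\omega(a)\le e^2/p(\tau)$ for $a\in\tau$. Thus
\[
 \sum_{a\in\tau}p(a)\sqrt{\omega(a)}\lesssim p(\tau)^{1/2}.
\]
By the fourth moment bound and Cauchy--Schwarz, $\sum_\tau p(\tau)^{1/2}$ has uniformly small tails for fixed $\delta$. If $p_\infty$ is degenerate, resolving the whole plane therefore gives $\limsup_N\cD_\delta(p)\le C$, independently of $\delta$.

\emph{Step 2. The cuts in the Gaussian case.} By homogeneity and a fixed similarity, assume that $|p|=1$ and that the limiting Gaussian is standard. Fix $M$, and put
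\[
 L=4\sqrt{\log(1/\delta)},\qquad h=L^{-3/2}.
\]
Set $t=|v_0|/|u_0|$ in case (R), and $t=1$ in case (I). In both cases $t$ takes finitely many values. For each $\theta$, proceed as follows.
\begin{enumerate}
\item[(i)] Cut the $x$-axis into two rays and intervals of length $ht^{-1/2}$ that just cover $[-L,L]$. Cut the $y$-axis in the same way, with length $ht^{1/2}$.
\item[(ii)] Resolve the unbounded cells.
\item[(iii)] Divide each bounded cell into $M\times M$ equal cells. Do this $\lfloor\log(h/\delta)/\log M\rfloor$ times.
\item[(iv)] Resolve the resulting cells.
\end{enumerate}
On each bounded cell, the limit of $\rho$ is constant up to a factor $1+O(Lh)$. For small $\delta$ and large $N$, Lemma~\ref{lem:grid} therefore applies to $\rho(Q_{ij})/\rho(Q)$ in each division in (iii). By positivity, $\int F_1(\sn+\sd)\ge0$ and $\int F_2(\sn+\sd')\ge0$. In place of \eqref{eq:cut}, we obtain
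\begin{equation}\label{eq:sharp-cut}
 \frac{\sn(Q)}{\rho(Q)}\le\sum_{i,j}\frac{\sn(Q_{ij})}{\rho(Q_{ij})}
 +\frac1{\rho(Q)}\int_{I^2\times J^2}\bigl(\mathsf k(i,j,j')\,\sd+\mathsf k(j,i,i')\,\sd'\bigr),
\end{equation}
where $i,i',j,j'$ index the subintervals containing $x,x',y,y'$.

\emph{Step 3. Passage to the limit.} Fix $\delta$. Every cost is a sum of $p(a)p(b)$ with nonnegative coefficients. We may therefore add the pairs in unmatched directions, using their orthogonal frames. The coefficients are $O_{M,\delta}(\sqrt{\omega(a)\omega(b)})$, so Step 1 controls their tails.

On compact sets, the coefficients converge uniformly to those computed with the limiting density. Here we use weak convergence, together with the bound $\rho(z)\gtrsim e^{-(|z|+C)^2/2\delta^2}$ for the unbounded cells. For each value of $t$, the limiting coefficients are continuous almost everywhere. We can thus compute the limiting costs with $p_\infty\otimes p_\infty$.

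In case (R), the $\Z_D^2$-component of $a-b$ is then Haar distributed on $m\Z_D^2$ and independent of the real components. Its direction is uniform modulo $D$ and locally constant off a null set. By \eqref{eq:partner} and \eqref{eq:mean}, the number $t$ for pairs in $\sd$ is independent of the real positions and has mean $\fc$. The same holds for $1/t$ for pairs in $\sd'$. Both statements are trivial in case (I).

Let $\gamma$ be the standard Gaussian density on $\R$. Parametrize a pair by its line and its two positions on that line. Then $da\,db=|y-y'|\,dx\,dy\,dy'\,d\vartheta$ with $0\le\vartheta<\pi$. After integrating over $\vartheta$, the pairs have density $\pi\gamma(x)^2\gamma(y)\gamma(y')|y-y'|$.

Let $\bar\sd$ be the corresponding smoothed measure. Write $g_1$ for the one-dimensional factor of $g$, and $\rho_1=\gamma*g_1$, so that now $\rho=\rho_1\otimes\rho_1$. Then
\begin{equation}\label{eq:pairs}
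 \int\bar\sd\,dx'\le\pi(\gamma^2*g_1)(x)\,\rho_1(y)\rho_1(y')\,(|y-y'|+2\delta),\qquad
 \bar\sd\le\delta^{-1}\int\bar\sd\,dx' .
\end{equation}
The symmetric bounds hold for $\bar\sd'$. Moreover $\gamma^2*g_1\le\rho_1$ everywhere, and $\gamma^2*g_1=(1+o(1))\rho_1^2$ on $[-2L,2L]$ as $\delta\to0$.

\emph{Step 4. Adding the costs.} By \eqref{eq:pairs}, the first cut in (i) costs at most a constant times
\[
 \sum_I\frac{\int_I\gamma^2*g_1}{\int_I\rho_1}\lesssim1+\sum_{I\text{ bounded}}\sup_I\rho_1\lesssim h^{-1}=o(\log(1/\delta)).
\]
The second cut obeys the same bound, using $|x-x'|\le|x|+|x'|$.

For (ii), apply \eqref{eq:dominate} with $U=\{|z|\ge L\}$. With $\gamma_2=\gamma\otimes\gamma$, the cost is at most
\[
 2\Bigl(\int\gamma_2\sqrt{\omega_U}\Bigr)^2\lesssim\int\gamma_2^{3/2}\omega_U\lesssim\delta^{-2}\int_Ue^{-|z|^2/5}\,dz\lesssim1 .
\]

The cells in (iv) have sides $O(M\delta)$. On them, \eqref{eq:pairs} gives $\bar\sd,\bar\sd'\lesssim M\rho^2$. By \eqref{eq:resolve}, their total cost is $O(M)$.

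Finally, in (iii) we have $|J|/|I|=t$ and $|y-y'|+2\delta\le(|j-j'|+C)|J|/M$. By \eqref{eq:pairs} and \eqref{eq:grid-cost}, the $\bar\sd$ term in \eqref{eq:sharp-cut} is at most
\[
 (1+o(1))\,\pi t\rho(Q)M^{-4}\sum\mathsf k\,(|j-j'|+C)\le(1+o(1))\,t\rho(Q)\Bigl(\frac3\pi\log M+C\Bigr).
\]
The $\bar\sd'$ term satisfies the same bound with $1/t$. Sum over the cells and the generations, and average over $t$. We obtain
\[
 \limsup_{\delta\to0}\limsup_{N\to\infty}\frac{\cD_\delta(p)}{\log(1/\delta)}\le\frac6\pi\fc+\frac C{\log M}.
\]
Letting $M\to\infty$ completes the proof.
\end{proof}

\end{document}
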